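# A proof of the Aharoni–Howard conjecture on rainbow partite matchings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aharoni and Howard conjectured that any $s$ families in $[n]^k$, each of size greater than $(s-1)n^{k-1}$, have a rainbow matching. We prove this for all $n,k,s$, as a consequence of a sharp inequality for families of unequal sizes, and we determine the extremal families for $n>s$. We also disprove the conjecture of Kiselev and Kupavskii that the conditions $|\mathcal F_i|>i\,n^{k-1}$ force a rainbow matching. For every $k\ge2$, their conjecture holds when $s\le\sqrt n/10$, and it fails when $1400\sqrt n\le s<n$ and $n$ is large. For fixed $k$, it becomes true when $i$ is replaced by $i+O(\log s)$.

## 1. Introduction

We regard $V_1\times\dots\times V_k$ as the complete $k$-partite hypergraph with parts $V_1,\dots,V_k$. Two tuples are *disjoint* if they differ in every coordinate. A *rainbow matching* for families $\mathcal F_1,\dots,\mathcal F_s$ is a choice of pairwise disjoint tuples, one from each family. The *density* of a family is its size divided by $|V_1|\cdots|V_k|$.

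### The Aharoni–Howard conjecture

Aharoni and Howard [1] conjectured that $\mathcal F_1,\dots,\mathcal F_s\subseteq[n]^k$ have a rainbow matching whenever $|\mathcal F_i|>(s-1)n^{k-1}$ for all $i$. The families $\mathcal F_i=[s-1]\times[n]^{k-1}$ show that this bound cannot be lowered. The conjecture was proved

- for $k\le3$ by Aharoni and Howard [1];
- for $n\ge3(k-1)(s-1)$ by Lu and Yu [7];
- for $s\ge470$ by Kiselev and Kupavskii [5], using concentration for random perfect matchings.

The case $s=2$ follows from Hoffman's eigenvalue bound. To our knowledge, the general statement was open for each $s$ with $3\le s<470$. We prove it in full, without using these results.

**Theorem 1.** Let $n\ge s\ge2$, $k\ge1$ and $\mathcal F_1,\dots,\mathcal F_s\subseteq[n]^k$.

(a) If $|\mathcal F_i|>(s-1)n^{k-1}$ for all $i$, then there is a rainbow matching.

(b) Suppose that $n>s$, that $|\mathcal F_i|\ge(s-1)n^{k-1}$ for all $i$, and that there is no rainbow matching. Then $\mathcal F_1=\dots=\mathcal F_s=\{x:x_j\in T\}$ for some $j\in[k]$ and some $T\subseteq[n]$ of size $s-1$.

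We deduce this from a stronger inequality.

**Theorem 2.** Let $n\ge s\ge2$, and let $V_1,\dots,V_k$ be finite sets of size at least $n$. If $\mathcal F_1,\dots,\mathcal F_s\subseteq V_1\times\dots\times V_k$ have densities $\alpha_1,\dots,\alpha_s$ and no rainbow matching, then
$$\sum_{i=1}^s\frac{1-\alpha_i}{1+(n-s)\alpha_i}\ge1. \tag{1}$$

Each summand is strictly decreasing in $\alpha_i$ and equals $1/s$ at $\alpha_i=(s-1)/n$. Thus Theorem 2 implies Theorem 1(a), and extends it to parts of unequal sizes. For $s=2$, inequality (1) is exactly the Hoffman bound $(n-1)^2\alpha_1\alpha_2\le(1-\alpha_1)(1-\alpha_2)$.

### The Kiselev–Kupavskii conjecture

For $n\ge s\ge2$ and $k\ge2$, let $c(n,s,k)$ be the least integer $c\ge0$ such that the conditions
$$|\mathcal F_i|>(i-1)n^{k-1}+c\qquad(i=1,\dots,s)$$
force families in $[n]^k$ to have a rainbow matching. Kiselev and Kupavskii [5] conjectured that $c(n,s,k)\le n^{k-1}$; see also [6, Conjecture 1]. Determining $c(n,s,k)$ is stated as an open question in [8]. The best previous upper bounds are the following.

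- Kiselev and Kupavskii [5] proved $c=O(n^{k-1}\sqrt{s\log s})$.
- Kupavskii and Popova [6] proved $c\le4(s-1)^2n^{k-2}+2^{15}s^3\log_2^3(sk)\,n^{k-3}$ for $n>2^5s\log_2(sk)$. This gives the conjecture for $n\ge\max\{8s^2,\,2^8s^{3/2}\log_2^{3/2}(sk)\}$.
- Saengrungkongka [8] proved $c=O_k\big(n^{k-1}(s\sqrt{(\log s)/n}+\log s)\big)$.

In the other direction, $c\ge\lfloor s^2/4\rfloor n^{k-2}$ for $n\ge s^2/2$ [6]. Adding complete families to that example gives $c=\Omega(\min\{s^2,n\}\,n^{k-2})$ in general.

Kupavskii and Popova suggested that their restriction on $n$ was an artefact of the proof. We show that a quadratic restriction is necessary.

**Theorem 3.** There is an absolute constant $n_0$ with the following property. If $n\ge n_0$, $k\ge2$ and $1400\sqrt n\le s<n$, then there are families $\mathcal F_1\subseteq\dots\subseteq\mathcal F_s\subseteq[n]^k$ with $|\mathcal F_i|>i\,n^{k-1}$ for all $i$ and no rainbow matching.

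We complement this with two upper bounds.

**Theorem 4.** For all $n\ge s\ge2$ and $k\ge2$:

(a) $c(n,s,k)\le100\,s^2n^{k-2}$;

(b) $c(n,s,k)\le(1+10k^2\log_2s)\,n^{k-1}$.

Part (a) has a larger leading constant than the bound in [6], but it holds uniformly in $k$. It proves the Kiselev–Kupavskii conjecture for $n\ge100s^2$ and all $k$. By Theorem 3, this range is optimal up to the constant. Part (b) removes the polynomial term from the bound in [8]. Together with the lower bound above, Theorem 4 determines $c(n,s,k)$ up to a factor $O(\log s)$ for every fixed $k$.

### The method

We follow the key idea of Huang, Loh and Sudakov [3, Lemma 3.1 and Corollary 3.2]: assign distinct vertices to the families and look for a rainbow matching in their links, using an inductive statement that allows the families to be unequal. We do this once for each coordinate. The new ingredient is the rule for choosing the vertices. We minimise a sum of reciprocals of shifted link densities, and linear programming duality controls this sum.

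For $\mathcal F\subseteq V_1\times\dots\times V_k$ and $a\in V_1$, the *link* of $a$ is
$$\mathcal F(a)=\{(x_2,\dots,x_k):(a,x_2,\dots,x_k)\in\mathcal F\}.$$
The density of $\mathcal F$ is the average density of its links. If $\sigma:[s]\to V_1$ is injective, then a rainbow matching for the links $\mathcal F_i(\sigma(i))$ extends to one for the families $\mathcal F_i$.

We allow $k=0$. The product then consists of the empty tuple, every density is $0$ or $1$, and a rainbow matching exists exactly when all densities are $1$.

## 2. An assignment lemma

**Lemma 5.** Let $I$ and $V\ne\emptyset$ be finite sets with $|I|\le|V|=N$. Suppose that $0<y_{ia}\le M_i$ for all $i\in I$ and $a\in V$, and put $\bar y_i=\frac1N\sum_ay_{ia}$. Then there are an injection $\sigma:I\to V$ and a number $\gamma\ge0$ such that
$$\frac1{y_{i\sigma(i)}}\le\frac{1+\gamma M_i}{\bar y_i}\quad\text{for every }i\in I, \tag{2}$$
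$$N\gamma+\sum_{i\in I}\frac1{y_{i\sigma(i)}}\le\sum_{i\in I}\frac{1+\gamma M_i}{\bar y_i}. \tag{3}$$

*Proof.* Minimise $\sum_{i,a}p_{ia}/y_{ia}$ subject to $p_{ia}\ge0$, $\sum_ap_{ia}=1$ and $\sum_ip_{ia}\le1$. The bipartite matching polytope is integral (see [9]), so the minimum is attained at the indicator matrix of an injection $\sigma$. By duality there are real numbers $u_i$ and $v_a\ge0$ such that
$$u_i-v_a\le\frac1{y_{ia}}\ \text{ for all }i,a,\qquad\sum_i\frac1{y_{i\sigma(i)}}=\sum_iu_i-\sum_av_a. \tag{4}$$
Put $\gamma=\frac1N\sum_av_a$. Multiplying the inequality in (4) by $y_{ia}$ gives
$$u_iy_{ia}\le1+v_ay_{ia}\le1+v_aM_i. \tag{5}$$
Averaging over $a$ gives $u_i\le(1+\gamma M_i)/\bar y_i$. Now (3) follows from the equality in (4). By complementary slackness, $1/y_{i\sigma(i)}=u_i-v_{\sigma(i)}\le u_i$, which gives (2). ∎

## 3. Proofs of Theorems 1 and 2

*Proof of Theorem 2.* Put $m=n-s$.

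Suppose first that $m=0$. Choose independent uniformly random injections $\sigma_j:[s]\to V_j$. The $s$ tuples $(\sigma_1(i),\dots,\sigma_k(i))$ are pairwise disjoint, and each is uniformly distributed. For at least one $i$, the $i$-th tuple is not in $\mathcal F_i$. Taking expectations gives $\sum_i(1-\alpha_i)\ge1$, which is (1).

Now let $m\ge1$, and define the affine function
$$y(\alpha)=\frac{1+m\alpha}{m+1},$$
which maps $[0,1]$ into $(0,1]$. Since
$$\frac1{y(\alpha)}=1+m\,\frac{1-\alpha}{1+m\alpha},$$
inequality (1) is equivalent to
$$S:=\sum_{i=1}^s\frac1{y(\alpha_i)}\ge n. \tag{6}$$

We prove (6) by induction on $k$. If $k=0$, then some $\alpha_i$ is $0$, so $S\ge(m+1)+(s-1)=n$.

Let $k\ge1$, and suppose that $S<n$. Let $\alpha_{ia}$ be the density of $\mathcal F_i(a)$. Apply Lemma 5 with $I=[s]$, $V=V_1$, $y_{ia}=y(\alpha_{ia})$ and $M_i=1$. As $y$ is affine, $\bar y_i=y(\alpha_i)$. Since $|V_1|\ge n>S$, inequality (3) gives
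$$\sum_i\frac1{y(\alpha_{i\sigma(i)})}\le S+\gamma(S-|V_1|)\le S<n.$$
By induction, the links $\mathcal F_i(\sigma(i))$ have a rainbow matching. Hence so do the families $\mathcal F_i$, a contradiction. ∎

As noted in the introduction, Theorem 1(a) follows.

*Proof of Theorem 1(b).* We use induction on $k$ and keep the notation above. By Theorem 2, every $\alpha_i$ equals $(s-1)/n$, so $y(\alpha_i)=s/n$.

Take $\sigma,u_i,v_a,\gamma$ from the proof of Lemma 5, applied as above. The links $\mathcal F_i(\sigma(i))$ have no rainbow matching, so (6) and (4) give
$$n\le\sum_i\frac1{y_{i\sigma(i)}}=\sum_iu_i-n\gamma\le s\cdot\frac{(1+\gamma)n}{s}-n\gamma=n.$$
Thus every $u_i$ equals $u:=(1+\gamma)n/s$, and equality holds throughout (5) for all $i$ and $a$.

Let $T=\{a:v_a>0\}$ and $t=|T|$. For $a\in T$, equality in (5) gives $y_{ia}=1$, so $\mathcal F_i(a)=[n]^{k-1}$ for every $i$. In particular, $t\le s-1$. For $a\notin T$ it gives $y_{ia}=1/u$. So all links at vertices outside $T$ have the same density, which must be
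$$\rho=\frac{s-1-t}{n-t}.$$
If $t=s-1$, then $\rho=0$ and we are done. Otherwise $0<\rho<1$, which forces $k\ge2$.

Suppose that $0<t<s-1$. Then $\rho>(s-t-1)/n$. Assign distinct vertices outside $T$ to the first $s-t$ families. By part (a), the corresponding links have a rainbow matching. Extend it arbitrarily to $s$ pairwise disjoint tuples in $[n]^{k-1}$, and give the $t$ new tuples the elements of $T$ as first coordinates. This produces a rainbow matching for $\mathcal F_1,\dots,\mathcal F_s$, a contradiction.

Finally, suppose that $t=0$. For every injection $\pi:[s]\to[n]$, the links $\mathcal F_i(\pi(i))$ have density $(s-1)/n$ and no rainbow matching. By induction they coincide and have the stated form. Hence $\mathcal F_i(a)=\mathcal F_{i'}(a')$ whenever $i\ne i'$ and $a\ne a'$. The graph on $[s]\times[n]$ joining such pairs is connected, because $s\ge2$ and $n\ge3$. So all links equal one family of the stated form, and the result follows. ∎

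## 4. The counterexample: proof of Theorem 3

It suffices to treat $k=2$, since we may then multiply each family by $[n]^{k-2}$.

We put integer weights on the vertices of $K_{n,n}$, and let each family consist of the edges whose weight is at least some threshold. The thresholds will sum to exactly one less than the total vertex weight, while no two edge weights differ by one.

**Step 1: two polynomials.** Let $R=2\cdot3\cdot5\cdot7\cdot11=2310$. By the Chinese remainder theorem there are polynomials $P=\sum_aP_ax^a$ and $Q=\sum_bQ_bx^b$, with coefficients in $\{0,\dots,R-1\}$, such that for each prime $p\mid R$,
$$P\equiv x^{R/p}-1,\qquad Q\equiv\sum_{j=0}^{p-1}x^{jR/p}\pmod p.$$
Then $PQ\equiv x^R-1$ and $P(1)\equiv Q(1)\equiv0\pmod R$. The sets of exponents occurring in $P$ and $Q$ are
$$A=\{0\}\cup\{R/p\},\qquad B=\{0\}\cup\{jR/p:1\le j<p\},$$
where $p$ ranges over the five primes. They have $5$ and $23$ nonzero elements, respectively.

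Each element of $A\cup B$ is divisible by at least four of the five primes. Any four elements are therefore all divisible by one of these primes. It follows that
$$\text{no two elements of }A+B\text{ differ by }1. \tag{7}$$

Put $G=(P-P(1))(Q-Q(1))$. Its degree is $D=R/2+10R/11>R$, and $G\equiv x^R-1\pmod R$. For $1\le t\le D$, let $g_t$ be the sum of the coefficients of $G$ in degrees at least $t$. These numbers have three properties.

1. If $t\le R$, then $g_t\equiv1\pmod R$.
2. If $t>R$, then $g_t\equiv0\pmod R$ and $g_t>0$. For positivity, note that $G-PQ$ has degree less than $R$, and $PQ$ has nonnegative coefficients and degree $D$.
3. We have $\sum_{t=1}^Dg_t=G'(1)=0$, since both factors of $G$ vanish at $1$.

**Step 2: the weights.** Let $n$ be large, and put
$$\lambda=\lfloor\sqrt{n/R}\rfloor+1,\qquad\eta=\frac{\lambda^2}n-\frac1R.$$
Then $\eta>0$, and $\eta\to0$ as $n\to\infty$.

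In the first part, give weight $a$ to $\lambda P_a$ vertices for each $a\in A\setminus\{0\}$. In the second part, give weight $b$ to $\lambda Q_b$ vertices for each $b\in B\setminus\{0\}$. All other vertices have weight $0$. Since $28\sqrt R<1400$, for large $n$ the number of vertices of positive weight is at most
$$28R\lambda\le1400\sqrt n\le s<n. \tag{8}$$
In particular, the assignment is possible.

Let $W$ be the total weight of the $2n$ vertices. For an edge $e$, let $w(e)\in A+B$ be the sum of the weights of its ends, and put $U_t=\{e:w(e)\ge t\}$. Coefficientwise,
$$\sum_ex^{w(e)}=\big(n+\lambda(P-P(1))\big)\big(n+\lambda(Q-Q(1))\big)\equiv\lambda^2G\pmod n.$$
So for $1\le t\le D$, the number $|U_t|/n$ differs from $(1/R+\eta)g_t$ by an integer. By properties 1 and 2 we may write $|U_t|/n=N_t+\varphi_t$, where $N_t$ is an integer and
$$\varphi_t=\begin{cases}1/R+\eta g_t,&1\le t\le R,\\ \eta g_t,&R<t\le D.\end{cases}$$
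The $g_t$ do not depend on $n$, so for large $n$ every $\varphi_t$ lies in $(0,1)$. Hence $N_t=\lfloor|U_t|/n\rfloor$ and $|U_t|>nN_t$. Every edge of $U_1$ contains a vertex of positive weight, so (8) gives $s\ge N_1\ge\dots\ge N_D\ge0$.

Property 3 gives $\sum_t\varphi_t=1$. Also, $\sum_{t=1}^D|U_t|=\sum_ew(e)=nW$. Therefore
$$\sum_{t=1}^DN_t=W-1. \tag{9}$$

**Step 3: the families.** For $i\in[n]$, let $\tau_i=|\{t\in[D]:N_t\ge i\}|$. The sequence $\tau_i$ is nonincreasing and vanishes for $i>s$. By (9), $\sum_{i=1}^n\tau_i=W-1$.

Every $\tau_i$ lies in $A+B$. This is clear if $\tau_i$ is $0$ or $D$. If $0<\tau_i=t<D$, then $N_t\ge i>N_{t+1}$, so $U_t\ne U_{t+1}$ and some edge has weight $t$.

Define $\mathcal F_i=U_{\tau_i}$ for $i\in[s]$. If $\tau_i\ge1$, then $|\mathcal F_i|>nN_{\tau_i}\ge in$. If $\tau_i=0$, then $|\mathcal F_i|=n^2>in$, since $s<n$.

Suppose that $e_1,\dots,e_s$ is a rainbow matching, and extend it to a perfect matching $e_1,\dots,e_n$ of $K_{n,n}$. The integers $w(e_i)-\tau_i$ are nonnegative and sum to $W-(W-1)=1$. Hence $w(e_i)=\tau_i+1$ for some $i$. Both $w(e_i)$ and $\tau_i$ lie in $A+B$, contradicting (7). ∎

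## 5. Proof of Theorem 4(a)

Put $\varepsilon=s/n$, and suppose that $\mathcal F_i$ has density greater than $(i-1)/n+100\varepsilon^2$ for each $i$. Taking $i=1$ shows that $\varepsilon<1/10$.

We proceed in $k$ rounds. In each round we choose an injection $\sigma:[s]\to[n]$ and replace every $\mathcal F_i$ by $\mathcal F_i(\sigma(i))$. It suffices to show that all densities are positive after the last round.

Write $\alpha_i$ for the current density of the $i$-th family and $\alpha_{ia}$ for the densities of its links. Put $y_i=\alpha_i+4\varepsilon$ and $S=\sum_i1/y_i$. At all times,
$$4\varepsilon\le y_i\le7/5\qquad\text{and}\qquad0<S\le n/4.$$
An index $i$ is *safe* in a round if $\alpha_i\ge8\varepsilon$ held at the start of that round or of an earlier one. As in [3], we deal with vertices of large degree first. Each round has two stages.

1. Go through the unsafe indices in increasing order. If some unused vertex $a$ has $\alpha_{ia}\ge8\varepsilon$, set $\sigma(i)=a$ and call $i$ *promoted*. Let $t$ be the number of indices promoted in this round.
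2. Apply Lemma 5 to the remaining indices and the $n-t$ unused vertices, with $y_{ia}=\alpha_{ia}+4\varepsilon$. Take $M_i=7/5$ for safe $i$ and $M_i=12\varepsilon<7/5$ for unsafe $i$. The latter is valid because $i$ was not promoted. This completes $\sigma$ and gives a number $\gamma\ge0$.

Each index is promoted at most once, so the values of $t$ sum to at most $s$ over all rounds. Primes will denote values after the round. For an index $i$ treated in stage 2,
$$\bar y_i\ge y_i-\frac1n\sum_{a\text{ used in stage 1}}\alpha_{ia}\ge y_i-\frac tn. \tag{10}$$

**The sum of the numbers $\gamma$.** Since $y_i,\bar y_i\ge4\varepsilon$, inequality (10) gives $1/\bar y_i\le1/y_i+t/(16n\varepsilon^2)$. For a promoted index, $1/y_i'\le1/y_i$. Also, $\sum M_i/\bar y_i\le\frac75\cdot\frac n4$. So (3) yields
$$(n-t)\gamma+S'\le S+\frac t{16\varepsilon}+\frac7{20}n\gamma.$$
As $n-t\ge9n/10$, we obtain $\frac{11}{20}n\gamma\le S-S'+t/(16\varepsilon)$. Let $\Gamma$ be the sum of $\gamma$ over all rounds. Summing gives $\frac{11}{20}n\Gamma\le\frac n4+\frac n{16}$, and hence
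$$\Gamma\le\frac{25}{44}<\frac47.$$

**Indices that are never safe.** Let $i$ be unsafe in every round. If $i$ is promoted, this must happen in the last round, and its final density is positive. So suppose that it is never promoted.

In a given round, let $t_i$ be the number of promoted indices smaller than $i$. Any vertex with $\alpha_{ia}\ge8\varepsilon$ was taken by one of these indices, since otherwise $i$ would have been promoted. The first inequality in (10) therefore gives $\bar y_i\ge y_i-t_i/n-8\varepsilon t/n$. By (2) and $\bar y_i\le12\varepsilon$,
$$y_i'\ge\frac{\bar y_i}{1+12\varepsilon\gamma}\ge\bar y_i-144\varepsilon^2\gamma.$$
The values of $t_i$ sum to at most $i-1$ over all rounds. Thus the total decrease of $\alpha_i$ is at most
$$\frac{i-1}n+8\varepsilon^2+144\varepsilon^2\Gamma<\frac{i-1}n+100\varepsilon^2,$$
and its final value is positive.

**Indices that become safe.** At the start of the first round in which $i$ is safe, $y_i\ge12\varepsilon$. In that round and every later one, (2) and (10) give
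$$y_i'\ge\frac{y_i-t/n}{1+7\gamma/5}\ge e^{-7\gamma/5}y_i-\frac tn.$$
Since $7\Gamma/5<4/5$ and $e^{4/5}<12/5$, the final value of $y_i$ is at least $12\varepsilon e^{-4/5}-\varepsilon>4\varepsilon$. So the final density is again positive. ∎

## 6. Proof of Theorem 4(b)

We use a rounding argument of a standard type; compare Karmarkar and Karp [4] and Bohus [2]. For a vector $x$ and a set $E$ of its indices, write $x(E)=\sum_{e\in E}x_e$.

**Lemma 6.** Let $s\ge2$, and let $\mathcal G\subseteq[n]^k$ be partitioned into sets $\mathcal G_1,\dots,\mathcal G_s$. Let $x\in[0,1]^{\mathcal G}$ satisfy $x(\mathcal G_i)=1$ for all $i$. Put $E_{jt}=\{e\in\mathcal G:e_j\le t\}$. Then there is $x^*\in\{0,1\}^{\mathcal G}$ with $x^*(\mathcal G_i)=1$ for all $i$ and
$$x^*(E_{jt})\le x(E_{jt})+10k\log_2s\qquad(j\in[k],\ t\in[s]).$$

*Proof.* Given a point of a cube $[0,1]^J$ and $r$ linear functionals, there is a point of the cube with the same values of the functionals and at most $r$ non-integer entries. Indeed, any vertex of the polytope of points with those values will do.

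First apply this fact to the sums over the sets $\mathcal G_i$ and $E_{jt}$. This leaves at most $s+ks\le2ks$ non-integer entries.

Suppose that the set $J$ of non-integer entries has size $N>4k$, and freeze all other entries. Each $\mathcal G_i$ that meets $J$ does so in at least two elements, so at most $N/2$ of them meet $J$. For each $j$, order $J$ by the $j$-th coordinate and cut it into consecutive blocks of size $4k$, leaving fewer than $4k$ elements at the end. There are at most $N/4$ blocks over all $j$.

Apply the fact to the sums over these blocks and over the nonempty sets $\mathcal G_i\cap J$. At most $3N/4$ non-integer entries remain. Each $E_{jt}\cap J$ consists of whole blocks and fewer than $4k$ other elements, so $x(E_{jt})$ changes by at most $4k$.

After at most $\lceil\log_{4/3}(s/2)\rceil$ such steps, at most $4k$ non-integer entries remain. Round these arbitrarily while keeping $x(\mathcal G_i)=1$. The total change in each $x(E_{jt})$ is at most
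$$4k\big(\log_{4/3}(s/2)+2\big)\le4k\log_{4/3}s\le10k\log_2s.\qquad∎$$

Now suppose that $|\mathcal F_i|>(i+10k^2\log_2s)n^{k-1}$ for all $i$ and that there is no rainbow matching.

For $j\in[k]$ and $a<b$, the usual *shift* replaces the value $b$ by $a$ in coordinate $j$ of each member of a family, unless the resulting tuple is already in that family. Applied to all the families simultaneously, a shift preserves their sizes and the absence of a rainbow matching [3, Lemma 2.1]. Every nontrivial shift decreases the sum of all coordinates of all members. We may therefore assume that each $\mathcal F_i$ is closed under decreasing coordinates.

Put $\Delta=\lfloor10k\log_2s\rfloor$. At most $k\Delta n^{k-1}$ tuples have a coordinate that is at most $\Delta$. Thus $\mathcal F_i$ contains more than $i\,n^{k-1}$ tuples whose coordinates all exceed $\Delta$. From these, greedily choose sets $\mathcal G_i\subseteq\mathcal F_i$ of size $n^{k-1}$, with no tuple in two of them.

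Give every chosen tuple the value $x_e=n^{1-k}$. Then $x(\mathcal G_i)=1$. For $t\le\Delta$ the set $E_{jt}$ is empty, and for $t>\Delta$ we have $x(E_{jt})\le t-\Delta$.

Lemma 6 now selects one tuple from each $\mathcal G_i$. For every $j\in[k]$ and $t\in[s]$, the number of selected tuples with $j$-th coordinate at most $t$ is less than $t+1$, and hence at most $t$. So in each coordinate, the $r$-th smallest of the $s$ selected values is at least $r$. Replace that value by $r$, breaking ties arbitrarily. The tuples remain in their families and become pairwise disjoint, a contradiction. ∎
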